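\documentclass[aps,pra,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\braket}[2]{\langle#1|#2\rangle}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Quantum-Classical Auxiliary-Field Quantum Monte Carlo\\ in Nearly Cubic Time per Step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reduce the per-step classical cost of quantum-classical auxiliary-field quantum Monte Carlo (QC-AFQMC), local energy included, from $\tO(N^{4.5})$ to $\tO(N^{3})$ for $N$ spin-orbitals. Up to logarithms, this is the cost of reading the Cholesky-decomposed Hamiltonian once. Two changes make this possible. First, a random Gaussian snapshot is replaced by at most four quasiparticle excitations of the walker. Symmetry keeps the resulting estimator unbiased, and the quartic exchange contraction disappears. Second, the measurement superposes about $N^{1/4}$ random matchgate circuits arranged in a binary tree, which makes the variance polylogarithmic in $N$. The measurement uses the usual input state, $\mcO(N^2)$ gates and $\mcO(\log N)$ ancilla qubits. We prove error bounds for the overlap, the force bias and the local energy that hold for every trial state and every fixed walker, and we show that the number of snapshots is optimal up to logarithms. All results are analytical.
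\end{abstract}

\maketitle

\section{Introduction}

Predicting the energies of strongly correlated molecules is one of the main goals set for quantum computers. Hybrid algorithms aim to reach it with modest hardware. The device prepares and measures a correlated state, and a classical many-body method does the remaining work. This division is useful only if the classical side can process the measurement data quickly.

A prominent example is quantum-classical auxiliary-field quantum Monte Carlo (QC-AFQMC)~\cite{huggins}. It builds on phaseless AFQMC~\cite{zhang,motta}, which evolves Slater determinant walkers in imaginary time under a constraint supplied by a trial state. A time step needs the overlap of each walker with the trial state, a force bias and, when the energy is recorded, a local energy. In QC-AFQMC these quantities are reconstructed from stored measurements of the trial state, called snapshots. The cost per walker and step is therefore the number of snapshots times the cost of processing one of them.

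The first implementation used Clifford shadows~\cite{hkp,huggins}, whose post-processing is exponential in the number $N$ of spin-orbitals. Matchgate shadows~\cite{wan} made it polynomial, with about $\sqrt N\log N$ snapshots per overlap. Writing the force bias and the local energy as derivatives of overlaps gave $\tO(N^{5.5})$ per step~\cite{jiang}. Nappi, Kiser and \v{S}imkovic~\cite{nappi} then reached $\tO(N^{4.5})$ with a cubic algorithm for the overlap. A cubic algorithm was also found independently in Ref.~\cite{jiangml}.

Later work has changed the measurement. Orbital-rotation shadows~\cite{low,west} give much smaller prefactors, with a variance bound that is linear in the particle number up to a logarithm~\cite{zhao,nappi2}. The Equinox protocol~\cite{equinox} needs only single-qubit measurements, and its variance is constant on average over walkers with random orbitals. Two obstacles remain. Differentiating any of these overlap estimators along each Cholesky matrix costs $\mcO(N^4)$ per snapshot at fixed filling. Moreover, their worst-case variance bounds all grow at least as a power of $N$.

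In this work we remove both obstacles and obtain $\tO(N^3)$ per step. We give up the requirement that the estimator be linear in the walker and keep only its covariance under the symmetry group of the walker. This leaves enough freedom to discard almost all of a snapshot without introducing a bias.

Several ingredients are borrowed. The superposition of trial state and vacuum is that of Refs.~\cite{huggins,wan}, and a reference branch with uniform outcome probabilities is the central feature of Ref.~\cite{equinox}. Superposing circuits with a control register is the technique of Ref.~\cite{childs}. Non-Gaussian gates were used to improve the moments of matchgate ensembles in Ref.~\cite{doped}. That symmetry can reduce a nonlinearity to a scalar gain is familiar from Bussgang's theorem~\cite{bussgang}. To our knowledge, the truncated estimator, the tree of circuits and their analysis are new.

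Section~\ref{sec:results} states the classical and quantum costs and the accuracy that they buy. Section~\ref{sec:discussion} discusses the scope of the result. Section~\ref{sec:methods} constructs and analyzes the protocol, using the facts on random Gaussian states proved in Appendices~\ref{app:moments} and~\ref{app:gain}.

\section{Results}\label{sec:results}

\subsection{Classical runtime}\label{sec:classical}

We consider the Hamiltonian
\begin{equation}\label{eq:ham}
\hat H=\sum_{p,q}h_{pq}a_p^\dagger a_q+\frac12\sum_{\gamma=1}^{N_{\rm C}}\sum_{p,q,r,s}(L_\gamma)_{ps}(L_\gamma)_{qr}\,a_p^\dagger a_q^\dagger a_r a_s ,
\end{equation}
where $h$ and the Cholesky matrices $L_\gamma$ are arbitrary Hermitian $N\times N$ matrices. For a matrix $M$ we write $\hat M=\sum_{p,q}M_{pq}a_p^\dagger a_q$. The trial state $\ket\psi$ is any normalized state of $\zeta\ge1$ fermions. As in Ref.~\cite{nappi}, the device supplies copies of
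\begin{equation}
\ket\Omega=(\ket{\mathbf 0}+\ket\psi)/\sqrt2
\end{equation}
in the Jordan--Wigner encoding. A walker $\ket\varphi$ is a normalized Slater determinant with orthonormal orbitals $V\in\mathbb C^{N\times\zeta}$, and $\rho=VV^\dagger$.

It is convenient to subtract the expectation values $\lambda_\gamma=\bra\varphi\hat L_\gamma\ket\varphi$ and $E_\varphi=\bra\varphi\hat H\ket\varphi$ of the walker. The quantities that depend on the trial state are then
\begin{equation}
o=\braket\psi\varphi,\qquad
A_\gamma=\bra\psi(\hat L_\gamma-\lambda_\gamma)\ket\varphi,\qquad
A_H=\bra\psi(\hat H-E_\varphi)\ket\varphi .
\end{equation}
For a time step $\Delta\tau$, the force bias and the local energy are
\begin{equation}\label{eq:ratios}
\bar x_\gamma=-i\sqrt{\Delta\tau}\,\Bigl(\lambda_\gamma+\frac{A_\gamma}{o}\Bigr),\qquad
E_{\rm L}=E_\varphi+\frac{A_H}{o}.
\end{equation}
We measure errors in units of
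\begin{equation}
\sigma_\gamma=\|(\hat L_\gamma-\lambda_\gamma)\varphi\|,\qquad
\sigma_H=\|(\hat H-E_\varphi)\varphi\|,\qquad
\sigma_{\rm x}=\tfrac12\|\rho K\rho\|_{\rm F},
\end{equation}
where $K=\sum_\gamma L_\gamma\rho L_\gamma$ is the exchange matrix of the walker. The first two are the standard deviations of $\hat L_\gamma$ and $\hat H$ in the walker.

\begin{theorem}\label{thm:main}
Let $N\ge4$, $N_{\rm C}=\mcO(N)$ and $0<\varepsilon,\delta\le1/2$. There is a randomized measurement of one copy of $\ket\Omega$ that uses $\mcO(N^2)$ one- and two-qubit gates and at most $\log_2N+3$ ancilla qubits, does not depend on $\psi$, $\hat H$ or $\varphi$, and has the following property. For every trial state, Hamiltonian and walker chosen independently of the snapshots,
\begin{equation}\label{eq:ns}
N_{\rm s}=\mcO\bigl(\varepsilon^{-2}\log^5(N)\log(N/\delta)\bigr)
\end{equation}
snapshots and an expected $\mcO(N_{\rm s}N^3)$ arithmetic operations yield all $\lambda_\gamma$ exactly, together with estimates that satisfy
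\begin{equation}\label{eq:errors}
|\tilde o-o|\le\varepsilon,\qquad
|\tilde A_\gamma-A_\gamma|\le\varepsilon\sigma_\gamma\ \ \text{for all }\gamma,\qquad
|\tilde A_H-A_H|\le\varepsilon\sigma_H,\qquad
|\tilde E_\varphi-E_\varphi|\le\varepsilon\sigma_{\rm x}
\end{equation}
simultaneously with probability at least $1-\delta$. If $N_{\rm s}\ge\zeta$, then $E_\varphi$ is obtained exactly within the same cost.
\end{theorem}

We count a dense Hermitian eigenvalue problem as $\mcO(N^3)$ operations, as in Ref.~\cite{nappi}, and we do not use fast matrix multiplication. Propagating a walker already requires a pass over the $N^2N_{\rm C}$ entries of the Cholesky matrices. At fixed $\varepsilon$, the whole step now has that scaling up to logarithms. Table~\ref{tab:cost} compares this with earlier work. For a run with $\mcO(N^2)$ energy evaluations, the count used in Ref.~\cite{nappi}, the total falls from $\tO(N^{6.5})$ to $\tO(N^5)$.

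\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lccc}
Protocol & Local energy per snapshot & Overlap variance & Cost per step\\
\hline
Matchgate~\cite{wan,jiang} & $\mcO(N^5)$ & $\tO(\sqrt N)$ & $\tO(N^{5.5})$\\
Matchgate~\cite{nappi} & $\mcO(N^4)$ & $\tO(\sqrt N)$ & $\tO(N^{4.5})$\\
Orbital rotation~\cite{zhao,nappi2} & $\mcO(N^4)$ & $\tO(N)$ & $\tO(N^{5})$\\
Equinox~\cite{equinox} & $\mcO(N^4)$ & $\mcO(1)$ on average & $\mcO(N^4)$ on average\\
This work & $\mcO(N^3)$ & $\mcO(\log N)$ & $\tO(N^3)$\\
\end{tabular}
\end{ruledtabular}
\caption{Costs per walker at fixed filling and fixed additive accuracy, with $N_{\rm C}=\mcO(N)$. Following Ref.~\cite{nappi}, the last column is the product of the two before it. Our entry also covers the variance of the energy estimator. The energy entry for Equinox is the cost of differentiating its Pfaffian along each $L_\gamma$. Its worst case is exponential: Eq.~(11) of Ref.~\cite{equinox} gives a second moment of $2+2^{N/2+1}$ when $\psi$ and $\varphi$ both equal $[(\ket{01}+\ket{10})/\sqrt2]^{\otimes N/2}$.}
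\label{tab:cost}
\end{table}

The mechanism is as follows. Let $\ket s$ be a random Gaussian state scaled to $\|s\|^2=2^N$, and let $f=\braket\varphi s$. In terms of quasiparticle excitations of the walker,
\begin{equation}\label{eq:canonical}
\ket s=f\prod_{j=1}^{\lfloor N/2\rfloor}\bigl(1+t_jP_j^\dagger\bigr)\ket\varphi,\qquad t_1\ge t_2\ge\dots\ge0,
\end{equation}
where each $P_j^\dagger$ creates a pair of quasiparticles. Since $\hat H$ creates at most two pairs, the energy involves a sum over all products $t_it_jP_i^\dagger P_j^\dagger$. Evaluating this sum is the quartic step.

For the outcomes that carry the signal, $t_1$ and $t_2$ are of order $N$, and the single term $t_1t_2$ holds a constant fraction of the two-pair weight. We keep only that term. Its matrix element with $\hat H$ needs a fixed number of matrix--vector products per Cholesky matrix. By Schur's lemma, the truncation multiplies the mean by a number that depends on neither the trial state nor the walker, and this number can be divided out.

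The signal comes mostly from outcomes with $|f|^2\approx N^{1/4}$, which occur with probability about $N^{-1/4}$. We therefore superpose about $N^{1/4}$ circuits in each shot and process only those for which $|f|$ is large. The circuits form a binary tree in which the number of modes halves at each branching, so all values of $|f|$ together cost $\mcO(N^3)$.

\subsection{Quantum runtime}\label{sec:quantum}

Each snapshot consumes one copy of $\ket\Omega$. The $2^j$ circuits at level $j$ of the tree act on about $N/2^j$ modes each, so the gate count is a convergent geometric series of order $N^2$. A batch of snapshots therefore needs $\tO(\varepsilon^{-2})$ state preparations and $\tO(N^2\varepsilon^{-2})$ further gates. The corresponding counts for matchgate shadows with $\mcO(N^2)$-gate circuits are larger by $\sqrt N$, up to logarithms. The Hamiltonian is never implemented on the device.

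\subsection{Accuracy and scaling}\label{sec:accuracy}

Suppose that $\varepsilon\le|o|/2$. Then Eqs.~\eqref{eq:ratios} and~\eqref{eq:errors} give
\begin{equation}\label{eq:ELerror}
|\tilde E_{\rm L}-E_{\rm L}|\le\frac{2\varepsilon}{|o|}\bigl(\sigma_H+|E_{\rm L}-E_\varphi|\bigr)+\varepsilon\sigma_{\rm x},
\end{equation}
and the force bias obeys the analogous bound without the last term. That term is purely classical and is not amplified by $1/|o|$. It vanishes once $N_{\rm s}\ge\zeta$. In any case $\sigma_{\rm x}\le\frac12\sqrt\zeta\,\|K\|$. For a bounded exchange matrix this is $\mcO(\sqrt N)$, which is the order of $\sigma_H$ when the energy variance is extensive.

A lower cost per snapshot would be of no use if it came with polynomially more noise. The next statement shows that the unit $\sigma_H$ cannot be improved by any method.

\begin{prop}\label{prop:lower}
Fix $\hat H$ and $\varphi$ with $\sigma_H>0$, and let $\varepsilon\le1/4$. A procedure that, for every $\psi$, estimates $A_H$ to within $\varepsilon\sigma_H$ with probability at least $2/3$ needs at least $1/(72\varepsilon^2)$ copies of $\ket\Omega$.
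\end{prop}

\begin{proof}
The unit vector $\chi=(\hat H-E_\varphi)\varphi/\sigma_H$ has $\zeta$ fermions and is orthogonal to $\varphi$. The trial states $\psi_\pm=\sqrt{1-4\varepsilon^2}\,\varphi\pm2\varepsilon\chi$ have $A_H=\pm2\varepsilon\sigma_H$, so the procedure distinguishes them. Since $\braket{\Omega_+}{\Omega_-}=1-4\varepsilon^2$, the Helstrom bound limits the success probability with $N_{\rm s}$ copies to $\frac12+\frac12\sqrt{8N_{\rm s}\varepsilon^2}$.
\end{proof}

Cubic energy evaluations are known in classical AFQMC, through further factorization of the integrals~\cite{malone,mottalr} or a stochastic resolution of the identity~\cite{lee}. Theorem~\ref{thm:main} assumes no such factorization. Nor does it follow from inserting the stochastic resolution into a linear snapshot estimator. That method replaces the double excitations $\frac12\sum_\gamma\hat X_\gamma^2\ket\varphi$ of Eq.~\eqref{eq:decomp} below by $\frac12(\sum_\gamma r_\gamma\hat X_\gamma)^2\ket\varphi$ with random signs $r_\gamma$. For $\Theta(N)$ identical independent fragments, the cross terms have squared norm $\Theta(N^2)$, whereas $\sigma_H^2=\Theta(N)$. The shot noise grows with this squared norm, which cancels the saving.

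\section{Discussion}\label{sec:discussion}

At fixed additive accuracy, a quantum trial state adds only logarithmic factors to the cost of propagating a walker. This holds with the local energy included and without averaging over trial states or walkers.

The result is asymptotic. We have not simulated the protocol, and we do not claim that it is faster than Refs.~\cite{zhao,nappi2,equinox} at present system sizes. The constants in Appendix~\ref{app:gain} are crude, although the algorithm uses the true gains and not these bounds. Our circuits have the same order of gate count as the usual matchgate circuits, but we have not optimized their depth. They are much more demanding than the readout of Ref.~\cite{equinox}, and our analysis assumes noiseless gates.

Like the overlap bounds of Refs.~\cite{wan,zhao,nappi2}, Theorem~\ref{thm:main} concerns walkers that are independent of the data. A union bound covers $N_{\rm w}$ such walkers at the price of replacing $\delta$ by $\delta/N_{\rm w}$. During a run, the walkers depend on earlier estimates. A fresh batch for each time step, shared by all walkers, restores independence at the same classical cost per step, but multiplies the quantum cost by the number of steps. We prove nothing about reusing one batch throughout. That question deserves study here, because our estimator is nonlinear in $\varphi$ and a fixed batch does not define a fixed trial wavefunction.

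Finally, Eq.~\eqref{eq:ELerror} requires $\varepsilon\le|o|/2$. Overlaps that decay exponentially with system size~\cite{mazzola} remain a difficulty for this protocol, as for the others in Table~\ref{tab:cost}.

\section{Methods}\label{sec:methods}

\subsection{Excitations of the walker}\label{sec:walker}

Write $a^\dagger(v)=\sum_pv_pa_p^\dagger$, and let $a(v)$ be its adjoint. Complete the columns of $V$ to an orthonormal basis $v_1,\dots,v_N$. Define $d_p^\dagger=a(v_p)$ for $p\le\zeta$ and $d_p^\dagger=a^\dagger(v_p)$ for $p>\zeta$, so that $d_p\ket\varphi=0$ for all $p$. The Fock space is the direct sum of the spaces $\mathcal H_r\cong\bigwedge^r\mathbb C^N$ with $r$ quasiparticles, whose projectors we call $\Pi_r$. The group $U(N)$ acts by mixing the $d_p^\dagger$ and fixing $\ket\varphi$. The $\mathcal H_r$ are pairwise inequivalent irreducible representations of this group.

Let $\bar\rho=1-\rho$, $X_\gamma=\bar\rho L_\gamma\rho$ and $F=h+\sum_\gamma\lambda_\gamma L_\gamma-K$, where $\lambda_\gamma=\tr(\rho L_\gamma)$. We have $\hat H=\hat h+\frac12\sum_\gamma(\hat L_\gamma^2-\widehat{L_\gamma^2})$. Splitting $L_\gamma$ into occupied and virtual blocks gives
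\begin{equation}
\hat L_\gamma^2\ket\varphi=\bigl(\lambda_\gamma^2+\|X_\gamma\|_{\rm F}^2+2\lambda_\gamma\hat X_\gamma+\hat M_\gamma+\hat X_\gamma^2\bigr)\ket\varphi,\qquad M_\gamma=\bar\rho L_\gamma(1-2\rho)L_\gamma\rho .
\end{equation}
This yields the usual decomposition into single and double excitations,
\begin{equation}\label{eq:decomp}
(\hat L_\gamma-\lambda_\gamma)\ket\varphi=\hat X_\gamma\ket\varphi,\qquad
(\hat H-E_\varphi)\ket\varphi=\underbrace{\widehat{\bar\rho F\rho}\,\ket\varphi}_{\chi_2}+\underbrace{\tfrac12\textstyle\sum_\gamma\hat X_\gamma^2\ket\varphi}_{\chi_4},
\end{equation}
with
\begin{equation}\label{eq:Ephi}
E_\varphi=\tr(\rho h)+\tfrac12\textstyle\sum_\gamma\lambda_\gamma^2-\tfrac12\tr(\rho K).
\end{equation}
Here $\hat X_\gamma\varphi$ and $\chi_2$ lie in $\mathcal H_2$, $\chi_4$ lies in $\mathcal H_4$, and $\sigma_H^2=\|\chi_2\|^2+\|\chi_4\|^2$. It therefore suffices to estimate $\braket\psi\chi$ for $\chi\in\mathcal H_{2k}$ with $k=0,1,2$.

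\subsection{Measuring with a tree of matchgate circuits}\label{sec:tree}

Let $c_1,\dots,c_{2N}$ be the Majorana operators, and write $c(v)=\sum_\mu v_\mu c_\mu$ for a real unit vector $v$. A Gaussian unitary is a phase times a product of such operators, and a Gaussian state is the image of the vacuum under one.

To draw a \emph{random Gaussian unitary} on the first $n$ modes, draw $Q$ from the Haar measure on $O(2n)$. Factor it into $r\le2n$ Householder reflections with normals $w_1,\dots,w_r$, and set $U=c(w_1)\cdots c(w_r)$. This operator acts only on the first $n$ qubits. It transforms their Majorana operators by $(\det Q)Q$, which is again Haar distributed. Averaging over $U$ maps every state of these qubits to the maximally mixed state, because the group contains all Pauli operators on them.

Fix an integer $0\le D\le\log_2N$. Set $m=2^D$ and $n_j=\lceil N/2^j\rceil$ for $0\le j\le D$, so that $N/2^j\le n_j\le2N/2^j$. Set also $n_{D+1}=0$. The nodes at level $j$ of the tree are the bit strings $\nu$ of length $j$. Each node receives an independent random Gaussian unitary $U^{(\nu)}$ on the first $n_j$ modes. Each leaf $\ell\in\{0,1\}^D$ receives an independent uniform angle $\theta_\ell$ and the product along its path,
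\begin{equation}
U_\ell=U^{(\ell_1\dots\ell_D)}\cdots U^{(\ell_1)}U^{(\emptyset)} .
\end{equation}
A snapshot is taken in four steps, using a flag qubit and $D$ label qubits that start in $\ket0$.
\begin{enumerate}
\item Set the flag to the logical OR of the system qubits. This maps $\ket\Omega$ to $(\ket0\ket{\mathbf0}+\ket1\ket\psi)/\sqrt2$.
\item Controlled on flag value $0$, apply a Hadamard gate to each system qubit.
\item Controlled on flag value $1$, apply a Hadamard gate to each label qubit and then $\sum_\ell e^{i\theta_\ell}\ket\ell\bra\ell\otimes U_\ell$.
\item Apply Hadamard gates to the flag and label qubits. Measure the flag, label and system, with outcomes $z_0$, $\mathbf z$ and $\mathbf b$.
\end{enumerate}
The snapshot consists of the random circuit and the outcomes. It determines the $m$ leaf states
\begin{equation}
\ket{s_\ell}=2^{N/2}(-1)^{z_0+\mathbf z\cdot\ell}e^{-i\theta_\ell}U_\ell^\dagger\ket{\mathbf b}.
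\end{equation}
We write $\E$ for expectations in the experiment. We write $\E_0$ and $\Prob_0$ for the reference law in which the outcomes are uniform and independent of the circuit.

\begin{prop}\label{prop:circuit}
The measurement uses $\mcO(N^2)$ gates and $D+3$ ancilla qubits. For every integrable function $G$ of the snapshot,
\begin{equation}\label{eq:law}
\E\,G=\tfrac12\E_0\bigl[\,|1+S|^2G\,\bigr],\qquad S=\frac1{\sqrt m}\sum_\ell S_\ell,\qquad S_\ell=\braket{s_\ell}{\psi}.
\end{equation}
\end{prop}

\begin{proof}
The amplitude of an outcome is $(1+S)/(2\sqrt{m2^N})$, and there are $2m2^N$ outcomes. This gives Eq.~\eqref{eq:law}.

On $n$ modes, $c(w)=R^\dagger c_1R$, where $R$ is a chain of $2n-1$ one- and two-qubit rotations $\exp(\vartheta_\mu c_\mu c_{\mu+1})$ and $c_1$ is the Pauli $X$ gate on the first qubit. Controlling $c_1$ alone gives a controlled $c(w)$ with the correct phase. A controlled $U^{(\nu)}$ at level $j$ thus takes $\mcO(n_j^2)$ gates. Its control bit is computed from the flag and $j$ label qubits, and uncomputed afterwards, with $\mcO(j+1)$ gates and one work qubit~\cite{barenco}. At a leaf, $e^{i\theta_\ell}$ is a phase gate on this bit. Steps 1, 2 and 4 take $\mcO(N)$ gates. The total is $\sum_j2^j\mcO(n_j^2+j+1)=\mcO(N^2)$.
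\end{proof}

Two properties of the reference law will be used throughout. First, the joint law of the leaf states is unchanged when each is multiplied by a phase of its own. Second, since the root circuit is random, each $s_\ell$ is $2^{N/2}$ times a random Gaussian state. Its law is invariant under all Gaussian unitaries, and $\E_0\ket{s_\ell}\bra{s_\ell}$ is the identity.

\subsection{Calculating overlaps with excitations of the walker}\label{sec:estimator}

Let $s$ be a leaf state and $f=\braket\varphi s$. If $s$ and $\varphi$ have opposite parity, then $f=0$. Otherwise $f\neq0$ almost surely, and Thouless' theorem~\cite{thouless} gives
\begin{equation}
\ket s=f\exp\Bigl(\tfrac12\sum_{p,q}Z_{pq}d_p^\dagger d_q^\dagger\Bigr)\ket\varphi
\end{equation}
for a unique skew-symmetric matrix $Z$. Its canonical form~\cite{youla,bloch} is
\begin{equation}\label{eq:youla}
Z=\sum_jt_j\bigl(u_{2j-1}u_{2j}^{\rm T}-u_{2j}u_{2j-1}^{\rm T}\bigr)
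\end{equation}
with orthonormal vectors $u_i$. Setting $\beta_i^\dagger=\sum_p(u_i)_pd_p^\dagger$ and $P_j^\dagger=\beta_{2j-1}^\dagger\beta_{2j}^\dagger$ gives Eq.~\eqref{eq:canonical}. The invariant measure has a density in the coordinates $Z$, so the $t_j$ are almost surely distinct and positive. The operators $P_j^\dagger$ are then uniquely determined.

Call a leaf \emph{active} if $|f|^2\ge m$, and let $I$ be the indicator of this event. For $k=0,1,2$, define the truncated leaf state and its \emph{gain} by
\begin{equation}\label{eq:gain}
\ket{w_k(s)}=I\,\frac f{|f|}\,P_1^\dagger\cdots P_k^\dagger\ket\varphi,\qquad
g_k=\sqrt m\,\binom N{2k}^{-1/2}\,\E_0\bigl[I\,|f|\,t_1\cdots t_k\bigr].
\end{equation}
Empty products equal one, and $w_k=0$ on inactive leaves. By Gaussian invariance, $g_k$ depends only on $N$, $D$ and $k$. It is positive, since $m\le N<2^N$. The single-snapshot estimator for $\chi\in\mathcal H_{2k}$ is
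\begin{equation}\label{eq:Y}
Y_k(\chi)=\frac2{g_k}\sum_\ell\xi_\ell,\qquad \xi_\ell=\binom N{2k}^{1/2}\braket{w_k(s_\ell)}{\chi}.
\end{equation}
For the overlap itself, this is just $2/g_0$ times the sum of the phases $\bar f/|f|$ over the active leaves.

\begin{prop}\label{prop:unbiased}
For every $\psi$ and every $\chi\in\mathcal H_{2k}$, $\E\,Y_k(\chi)=\braket\psi\chi$.
\end{prop}

\begin{proof}
The group $U(N)$ of Sec.~\ref{sec:walker} acts by Gaussian unitaries $R$, so it preserves the law of $s$. It also satisfies $w_k(Rs)=Rw_k(s)$. Hence the operator $\E_0\ket s\bra{w_k(s)}$ commutes with the group. It vanishes on $\mathcal H_r$ for $r\ne2k$, so Schur's lemma makes it a multiple of $\Pi_{2k}$. Its trace is $\E_0[I|f|t_1\cdots t_k]$, and therefore
\begin{equation}\label{eq:schur}
\E_0\ket s\bra{w_k(s)}=\frac{g_k}{\sqrt m}\binom N{2k}^{-1/2}\Pi_{2k}.
\end{equation}
Under $s_\ell\mapsto e^{i\vartheta}s_\ell$, both $S_\ell$ and $\xi_\ell$ are multiplied by $e^{-i\vartheta}$. After averaging over these phases, only the terms $\bar S_\ell\xi_\ell$ survive in Eq.~\eqref{eq:law}. Thus
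\begin{equation}
\E\,Y_k(\chi)=\frac1{g_k\sqrt m}\sum_\ell\binom N{2k}^{1/2}\E_0\bigl[\braket\psi{s_\ell}\braket{w_k(s_\ell)}\chi\bigr]=\braket\psi\chi .\qedhere
\end{equation}
\end{proof}

\subsection{Variance of the estimator}\label{sec:variance}

\begin{prop}\label{prop:variance}
Let $p=\lceil2\ln N\rceil$ and $\Lambda_k=(ep)^{2k}$. For every $\psi$ and every $\chi\in\mathcal H_{2k}$,
\begin{equation}
\E\,|Y_k(\chi)|^2\le\frac{20\Lambda_k}{g_k^2}\,\|\chi\|^2 .
\end{equation}
The expected number of active leaves in a snapshot is less than $3$.
\end{prop}

\begin{proof}
Let $f_\ell$ and $I_\ell$ refer to leaf $\ell$. We first show that
\begin{equation}\label{eq:Sigma}
\Sigma:=\frac1m\sum_{\ell,\ell'}\E_0\bigl[|S_\ell|^2I_{\ell'}\bigr]\le2+\sqrt2 .
\end{equation}
The terms with $\ell=\ell'$ contribute at most $1$, because $\E_0|S_\ell|^2=1$.

Suppose that $\ell$ and $\ell'$ first differ in bit $j+1$, and put $n=n_{j+1}$. The two leaves share the circuits at levels $0,\dots,j$, whose product $U$ is a random Gaussian unitary on $N$ modes. Their remaining circuits are independent and act on the first $n$ qubits. Let $\Pi$ project the last $N-n$ qubits onto their values in $\mathbf b$, and write $q_\phi=2^{N-n}\|\Pi U\phi\|^2$. Averaging over the remaining circuits turns $|S_\ell|^2$ into $q_\psi$ and $|f_{\ell'}|^2$ into $q_\varphi$. Using $I_{\ell'}\le|f_{\ell'}|^2/m$ and Lemma~\ref{lem:two} of Appendix~\ref{app:moments}, we obtain
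\begin{equation}
\E_0\bigl[|S_\ell|^2I_{\ell'}\bigr]\le\frac{\E_0[q_\psi q_\varphi]}m\le\frac1m\sqrt{\frac N{n_{j+1}}}\le\frac{2^{(j+1)/2}}m .
\end{equation}
Each $\ell$ has $m/2^{j+1}$ such partners $\ell'$. The terms with $\ell\ne\ell'$ thus contribute at most $\sum_{j\ge0}2^{-(j+1)/2}=1+\sqrt2$, which proves Eq.~\eqref{eq:Sigma}.

Markov's inequality gives $\E_0I_\ell\le1/m$. By Eq.~\eqref{eq:law} and phase averaging, $\E\sum_\ell I_\ell\le(1+\Sigma)/2<3$.

Now let $\|\chi\|=1$. Phase averaging removes the terms of $|1+S|^2$ that are linear in $S$ or $\bar S$, so
\begin{equation}\label{eq:second}
\E\,|Y_k|^2=\frac2{g_k^2}\Bigl(m\,\E_0|\xi_\ell|^2+\E_0\Bigl[|S|^2\Bigl|\sum_\ell\xi_\ell\Bigr|^2\Bigr]\Bigr).
\end{equation}
In the last expectation, the surviving terms are $|S_\ell|^2|\xi_{\ell'}|^2$ and, for $\ell\ne\ell'$, $S_\ell\bar\xi_\ell\bar S_{\ell'}\xi_{\ell'}$. The modulus of the latter is at most $\frac12(|S_\ell\xi_{\ell'}|^2+|S_{\ell'}\xi_\ell|^2)$. Hence
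\begin{equation}\label{eq:pairs}
\E_0\Bigl[|S|^2\Bigl|\sum_\ell\xi_\ell\Bigr|^2\Bigr]\le\frac2m\sum_{\ell,\ell'}\E_0\bigl[|S_\ell|^2|\xi_{\ell'}|^2\bigr].
\end{equation}

The indicator $I$ is invariant under $U(N)$. Conditioned on $I=1$, the vector $w_k(s)$ is therefore a uniformly random decomposable unit vector in $\mathcal H_{2k}$. It follows that $m\,\E_0|\xi_\ell|^2=m\,\E_0I_\ell\le1$. Lemma~\ref{lem:weight} also gives $\E_0|\xi_\ell|^{2p}\le p^{2kp}$.

Write $|\xi_\ell|^2\le\Lambda_kI_\ell+T_\ell$, where $T_\ell$ equals $|\xi_\ell|^2$ if this exceeds $\Lambda_k$ and vanishes otherwise. For $k=0$ we have $T_\ell=0$. For $k\ge1$,
\begin{equation}
\E_0T_\ell^2\le\Lambda_k^{2-p}\,p^{2kp}=\Lambda_k^2e^{-2kp}\le\Lambda_k^2N^{-4}.
\end{equation}
Lemma~\ref{lem:weight} gives $\E_0|S_\ell|^4\le2\sqrt N$. By the Cauchy--Schwarz inequality and $m\le N$,
\begin{equation}
\frac1m\sum_{\ell,\ell'}\E_0\bigl[|S_\ell|^2T_{\ell'}\bigr]\le m\,\sqrt2\,N^{1/4}\,\Lambda_kN^{-2}\le\Lambda_k .
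\end{equation}
The right-hand side of Eq.~\eqref{eq:pairs} is thus at most $2(\Sigma+1)\Lambda_k\le9\Lambda_k$. Inserting this into Eq.~\eqref{eq:second} completes the proof.
\end{proof}

It remains to choose $D$ so that the truncation loses little signal. The following statement is proved in Appendix~\ref{app:gain}.

\begin{prop}\label{prop:gain}
There is an absolute constant $c>0$ with the following property. For every $N\ge4$, some integer $0\le D\le\log_2N$ with $D=\frac14\log_2N+\mcO(\sqrt{\log N})$ satisfies $g_k\ge c/\sqrt{\ln N}$ for $k=0,1,2$.
\end{prop}

For this depth, Proposition~\ref{prop:variance} becomes
\begin{equation}\label{eq:polylog}
\E\,|Y_k(\chi)|^2=\mcO(\log^{2k+1}N)\,\|\chi\|^2 .
\end{equation}

\subsection{Classical post-processing for the force bias and local energy}\label{sec:post}

\begin{prop}\label{prop:cost}
Given a snapshot and a walker, the numbers $Y_0(\varphi)$, $Y_1(\hat X_\gamma\varphi)$ for all $\gamma$, $Y_1(\chi_2)$ and $Y_2(\chi_4)$ can be computed in an expected $\mcO(N^3+N^2N_{\rm C})$ operations.
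\end{prop}

\begin{proof}
\emph{Finding the active leaves.} Start from the covariance matrix of $\varphi$ and traverse the tree. At a node of level $j$, conjugate the current $2n_j\times2n_j$ covariance matrix by the orthogonal matrix of that node. Then project the qubits $n_j,\dots,n_{j+1}+1$ onto their values in $\mathbf b$. No later circuit acts on these qubits. Each projection updates the covariance matrix and returns its probability in $\mcO(n_j^2)$ operations~\cite{terhal,bravyi}. A subtree is dropped if a probability vanishes. The product of the probabilities along the path to $\ell$ is $2^{-N}|f_\ell|^2$. The cost for all leaves is $\sum_j2^j\mcO(n_j^3)=\mcO(N^3)$.

\emph{Truncating an active leaf.} Up to a known scalar, $f_\ell$ is the vacuum expectation value of a product of at most $\zeta+N+\sum_j2n_j\le10N$ operators linear in the $c_\mu$. By Wick's theorem it is a single Pfaffian, so its phase is found in $\mcO(N^3)$ operations.

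The state $s_\ell$ is annihilated by $U_\ell^\dagger a_pU_\ell$ if $b_p=0$, and by $U_\ell^\dagger a_p^\dagger U_\ell$ if $b_p=1$. Multiplying the orthogonal matrices along the path costs $\sum_j\mcO(Nn_j^2)=\mcO(N^3)$ and expresses these annihilators as $\sum_q(\mathsf A_{pq}d_q+\mathsf B_{pq}d_q^\dagger)$. The matrix $\mathsf A$ is invertible because $f_\ell\neq0$, and $Z=-\mathsf A^{-1}\mathsf B$. For $j=1,2$, take $u_{2j-1}$ to be a unit eigenvector of $ZZ^\dagger$ with eigenvalue $t_j^2$, and set $u_{2j}=-Z\bar u_{2j-1}/t_j$. This gives the first two terms of Eq.~\eqref{eq:youla} in $\mcO(N^3)$ operations.

\emph{Contracting with the Hamiltonian.} Split $\beta_i^\dagger=a^\dagger(u_i^+)+a(u_i^-)$ for $i=1,\dots,4$, with $u_i^+$ in the virtual space and $u_i^-$ in the occupied space. For a matrix $M$ define
\begin{equation}
[M]_{ij}=(u_i^+)^\dagger Mu_j^--(u_j^+)^\dagger Mu_i^- .
\end{equation}
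The anticommutation relations give $\bra\varphi\beta_j\beta_i\,\widehat{\bar\rho M\rho}\,\ket\varphi=[M]_{ij}$. Together with Eq.~\eqref{eq:decomp}, this yields
\begin{align}
\bra\varphi P_1\hat X_\gamma\ket\varphi&=[L_\gamma]_{12},\\
\bra\varphi P_1\ket{\chi_2}&=[h]_{12}+\sum_\gamma\bigl(\lambda_\gamma[L_\gamma]_{12}-[L_\gamma\rho L_\gamma]_{12}\bigr),\\
\bra\varphi P_2P_1\ket{\chi_4}&=\sum_\gamma\bigl([L_\gamma]_{12}[L_\gamma]_{34}-[L_\gamma]_{13}[L_\gamma]_{24}+[L_\gamma]_{14}[L_\gamma]_{23}\bigr).
\end{align}
Each summand takes a fixed number of matrix--vector products. In particular, $L_\gamma\rho L_\gamma$ is applied to vectors and is never formed. Each $\lambda_\gamma=\tr(\rho L_\gamma)$ also takes $\mcO(N^2)$ operations. An active leaf therefore costs $\mcO(N^3+N^2N_{\rm C})$, and by Proposition~\ref{prop:variance} there are fewer than three on average.
\end{proof}

The only expensive term in Eq.~\eqref{eq:Ephi} is $\tr(\rho K)$. We treat it by standard stochastic trace estimation~\cite{hutchinson}, whose use for the exchange energy follows the idea of Ref.~\cite{lee}. For $r\in\mathbb C^\zeta$, the number
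\begin{equation}\label{eq:probe}
r^\dagger V^\dagger KVr=\sum_\gamma\|V^\dagger L_\gamma Vr\|^2
\end{equation}
costs $\mcO(N^2N_{\rm C})$. If the entries of $r$ are independent uniform phases, its mean is $\tr(\rho K)$ and its variance is $\sum_{i\ne j}|(V^\dagger KV)_{ij}|^2\le4\sigma_{\rm x}^2$. One probe thus estimates $E_\varphi$ without bias and with variance at most $\sigma_{\rm x}^2$. Summing Eq.~\eqref{eq:probe} over the $\zeta$ coordinate vectors gives the exact trace.

\subsection{Calibration and proof of Theorem~\ref{thm:main}}\label{sec:proof}

The depth and the gains are found once, classically, before any data are taken. Since $\E_0|f|^2=1$, we can define a probability law for one leaf state by $d\Prob_*=|f|^2d\Prob_0$. Let $y_j=t_j^2$, and let $e_k(y)$ be the $k$th elementary symmetric polynomial. Equation~\eqref{eq:canonical} gives $\|\Pi_{2k}s\|^2=|f|^2e_k(y)$. As $\E_0\ket s\bra s$ is the identity,
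\begin{equation}\label{eq:ek}
\E_*\,e_k(y)=\binom N{2k}\qquad\text{for all }k .
\end{equation}
The gains are averages under this law:
\begin{equation}\label{eq:G}
g_k=\E_*G_k,\qquad G_k=I\,\frac{\sqrt m}{|f|}\binom N{2k}^{-1/2}t_1\cdots t_k .
\end{equation}
Since $I\sqrt m/|f|\le1$ and $y_1\cdots y_k\le e_k(y)$, Eq.~\eqref{eq:ek} gives $\E_*G_k^2\le1$.

A sample from $\Prob_*$ is obtained by drawing a random Gaussian unitary $U$ and then drawing $\mathbf b$ with probability $|\bra{\mathbf b}U\ket\varphi|^2$, for any fixed determinant $\varphi$. This takes $\mcO(N^3)$ operations~\cite{terhal,bravyi}, and one sample serves all $D$ and $k$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the median-of-means estimator, separately for real and imaginary parts. For a variable of variance $v$, it reaches error $\varepsilon$ with probability $1-\delta$ from $\mcO(v\varepsilon^{-2}\log(1/\delta))$ samples~\cite{hkp}.

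Let $g_*=\max_D\min_kg_k$, which is at least $c/\sqrt{\ln N}$ by Proposition~\ref{prop:gain}. With probability $1-\delta/2$, a set of $\mcO(\varepsilon^{-2}\log(N)\log(N/\delta))$ samples from $\Prob_*$ gives estimates $\tilde g_k$ of all gains, for all $D$, to within $\varepsilon g_*/4$. Choose the $D$ that maximizes $\min_k\tilde g_k$. For this depth, $g_k\ge g_*/2$ and $|g_k/\tilde g_k-1|\le\varepsilon$. Using $\tilde g_k$ in Eq.~\eqref{eq:Y} then shifts the mean by at most $\varepsilon\|\chi\|$, and Eq.~\eqref{eq:polylog} continues to hold. The calibration costs $\mcO(N_{\rm s}N^3)$ and is shared by all walkers and steps.

Estimate $o$ by $Y_0(\varphi)$, $A_\gamma$ by $Y_1(\hat X_\gamma\varphi)$, and $A_H$ by $Y_1(\chi_2)+Y_2(\chi_4)$. By Proposition~\ref{prop:unbiased} and Eq.~\eqref{eq:decomp}, these have the correct means up to the calibration error. By Eq.~\eqref{eq:polylog}, their variances are
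\begin{equation}
\mcO(\log N),\qquad\mcO(\log^3N)\,\sigma_\gamma^2,\qquad\mcO(\log^5N)\,\sigma_H^2 .
\end{equation}
Estimate $E_\varphi$ from $N_{\rm s}$ random probes, or exactly from $\zeta$ coordinate vectors if $N_{\rm s}\ge\zeta$. Median-of-means estimation and a union bound over the $N_{\rm C}+3$ quantities give Eqs.~\eqref{eq:ns} and~\eqref{eq:errors}, after rescaling $\varepsilon$ by a constant. The quantum and classical costs follow from Propositions~\ref{prop:circuit} and~\ref{prop:cost}.
\end{proof}

\appendix

\section{Moments of random Gaussian states}\label{app:moments}

The overlap distribution of random Gaussian states is known in closed form~\cite{lami,burkat}. We derive the sequential version needed here. Let $B_0,B_1,\dots$ be independent, with $B_0$ uniform on $\{0,1\}$ and $B_j\sim\mathrm{Beta}(j,j)$ for $j\ge1$. In this appendix, $\E$ averages over a single random Gaussian unitary or state.

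\begin{lemma}\label{lem:beta}
Project the last $N-n$ qubits of a random Gaussian state on $N$ modes onto fixed values. The squared norm of the result is distributed as $\prod_{j=n}^{N-1}B_j$. For $n\ge1$, the normalized result is, up to a phase, an independent random Gaussian state on $n$ modes.
\end{lemma}

\begin{proof}
Let $N\ge2$. The covariance matrix is $Q\Gamma Q^{\rm T}$, with $\Gamma$ orthogonal and skew-symmetric and $Q$ Haar distributed. Up to a sign, the Pauli $Z$ expectation of the last qubit is $x^{\rm T}\Gamma x'$ for two rows $x,x'$ of $Q$. Given $x'$, the vector $\Gamma x'$ is a fixed unit vector orthogonal to $x'$, and $x$ is uniform on the unit sphere of that $(2N-1)$-dimensional complement. So $x^{\rm T}\Gamma x'$ has density proportional to $(1-u^2)^{N-2}$ on $[-1,1]$. Either outcome therefore has a probability distributed as $B_{N-1}$.

The projected state is Gaussian~\cite{bravyi}. Gaussian unitaries on the first $N-1$ modes commute with the projection and preserve the initial law. They act transitively on the Gaussian states of these modes, so the normalized result is uniformly distributed given the probability. For $N=1$, the state is $\ket0$ or $\ket1$ with equal probability. Induction completes the proof.
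\end{proof}

By Gaussian invariance, the lemma also applies to the quasiparticle modes $d_p$ in any order. In particular, $|f|^2$ is distributed as $\prod_{j=0}^{N-1}2B_j$. We have $\E(2B_j)=1$ and $\E(2B_j)^2=(2j+2)/(2j+1)$. For $j\ge1$ the latter is at most $\sqrt{(j+1)/j}$, so
\begin{equation}\label{eq:product}
\prod_{j=n}^{N-1}\E(2B_j)^2\le\sqrt{N/n}\qquad(n\ge1).
\end{equation}

\begin{lemma}\label{lem:two}
Let $1\le n\le N$, let $\Pi$ project the last $N-n$ qubits onto fixed values, and let $U$ be a random Gaussian unitary on $N$ modes. Put $q_\phi=2^{N-n}\|\Pi U\phi\|^2$. For every unit vector $\psi$ and every Gaussian state $\varphi$,
\begin{equation}
\E[q_\psi q_\varphi]\le\E[q_\varphi^2]\le\sqrt{N/n}.
\end{equation}
\end{lemma}

\begin{proof}
For $T\subseteq\{1,\dots,2N\}$, let $C_T$ be the ordered product of the $c_\mu$ with $\mu\in T$, made Hermitian by a phase that depends only on $|T|$. The exterior powers of $\mathbb R^{2N}$ are inequivalent irreducible representations of $O(2N)$. Schur orthogonality gives the twofold twirl of Ref.~\cite{wan},
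\begin{equation}
\E\bigl[U^\dagger C_TU\otimes U^\dagger C_{T'}U\bigr]=\delta_{TT'}\binom{2N}{|T|}^{-1}\sum_{|T''|=|T|}C_{T''}\otimes C_{T''}.
\end{equation}
The operator $2^{N-n}\Pi$ is a signed sum of distinct monomials $C_T$, of which $\binom{N-n}{k}$ have degree $2k$. Hence
\begin{equation}
\E[q_\psi q_\varphi]=\sum_k\binom{N-n}k\binom{2N}{2k}^{-1}\sum_{|T|=2k}\bra\psi C_T\ket\psi\bra\varphi C_T\ket\varphi .
\end{equation}
Applying one Gaussian unitary to both states, we may take $\varphi$ to be the vacuum. Then $\bra\varphi C_T\ket\varphi\in\{0,\pm1\}$, while $|\bra\psi C_T\ket\psi|\le1$. Every term is therefore largest for $\psi=\varphi$. The second inequality follows from Lemma~\ref{lem:beta} and Eq.~\eqref{eq:product}.
\end{proof}

The next lemma uses a standard argument for coherent states~\cite{sugita}.

\begin{lemma}\label{lem:weight}
(a) A leaf state satisfies $\E_0|\braket s\psi|^4\le2\sqrt N$ for every trial state $\psi$.

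(b) Let $w$ be a uniformly random decomposable unit vector in $\bigwedge^r\mathbb C^N$. For every unit vector $\chi$ in this space and every integer $p\ge1$,
\begin{equation}
\binom Nr^p\,\E|\braket w\chi|^{2p}\le(p!)^r .
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be a unit vector of highest weight $\omega$ in an irreducible unitary representation of a compact connected group, and let $R$ be a Haar-random group element. The vector $v^{\otimes p}$ generates the irreducible representation of highest weight $p\omega$. Call its dimension $\mathcal D$. By Schur's lemma, $\E(R\ket v\bra vR^\dagger)^{\otimes p}$ is the projector onto this representation divided by $\mathcal D$. Thus $\E|\braket{Rv}\chi|^{2p}\le1/\mathcal D$ for all unit vectors $\chi$, with equality for $\chi=v$.

For (a), both $\braket s\psi$ and $f$ vanish unless $s$ has the parity of $\zeta$. The Gaussian states of that parity form the highest-weight orbit of a half-spin representation of $\mathrm{Spin}(2N)$. Hence $\E_0|\braket s\psi|^4\le\E_0|f|^4$. This is at most $2\sqrt N$, by Eq.~\eqref{eq:product} and $\E(2B_0)^2=2$.

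For (b), the group is $U(N)$ and $p\omega$ is the rectangular Young diagram with $r$ rows and $p$ columns. The hook-content formula gives
\begin{equation}
\mathcal D=\prod_{i=1}^r\prod_{j=1}^p\frac{N-i+j}{(p-j)+(r-i+1)},\qquad
\binom Nr=\prod_{i=1}^r\frac{N-i+1}{r-i+1}.
\end{equation}
Therefore
\begin{equation}
\frac1{\mathcal D}\binom Nr^p\le\prod_{i=1}^r\prod_{j=1}^p\frac{(p-j)+(r-i+1)}{r-i+1}\le\prod_{i=1}^r\prod_{j=1}^p(p-j+1)=(p!)^r .\qedhere
\end{equation}
\end{proof}

\section{Lower bound on the gains}\label{app:gain}

We work under the law $\Prob_*$ of Sec.~\ref{sec:proof}. The first step is to show that the two leading pairs are large.

\begin{lemma}\label{lem:edge}
There is an absolute constant $\kappa>0$ such that $\Prob_*(t_2\ge\kappa N)\ge3/4$ for all $N\ge4$.
\end{lemma}

\begin{proof}
\emph{Upper bounds.} The $y_j=t_j^2$ are decreasing, so $y_j^j\le e_j(y)$. Jensen's inequality and Eq.~\eqref{eq:ek} give
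\begin{equation}
\E_*y_j\le\binom N{2j}^{1/j}\le\Bigl(\frac{eN}{2j}\Bigr)^2 .
\end{equation}
Consequently, for every integer $J\ge1$,
\begin{equation}\label{eq:tails}
\E_*\sum_{j>J}y_j\le\frac{2N^2}J,\qquad\text{and also}\qquad\E_*e_1(y)\le\frac{N^2}2 .
\end{equation}

\emph{A lower bound on $e_2$.} For a set $T$ of four quasiparticle modes, let $s_T$ be the amplitude of $s$ on the state in which exactly these modes are excited. Then $|f|^2e_2(y)=\sum_T|s_T|^2$. Apply Lemma~\ref{lem:beta} to the $N-4$ modes outside $T$. Under $\Prob_0$, the pair $(|f|^2,|s_T|^2)$ is distributed as
\begin{equation}
16W\bigl(|\braket{0000}{\phi}|^2,\ |\braket{1111}{\phi}|^2\bigr),
\end{equation}
where $W=\prod_{j=4}^{N-1}2B_j$ has mean one and $\phi$ is an independent random Gaussian state on four modes. For $\eta>0$ it follows that
\begin{align}
\Prob_*\bigl(|s_T|^2<\eta|f|^2\bigr)
&\le16\,\Prob\bigl(\phi\text{ is even and }|\braket{1111}\phi|^2<\eta\bigr)\nonumber\\
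&=8\,\Prob(B_1B_2B_3<\eta)\le8\eta\,\E[B_2^{-1}]\,\E[B_3^{-1}]=60\eta .
\end{align}
Here we used that $B_1$ is uniform on $[0,1]$, that $\E B_2^{-1}=3$ and that $\E B_3^{-1}=5/2$. By Markov's inequality, the probability that at least half of the sets $T$ have $|s_T|^2<\eta|f|^2$ is at most $120\eta$. Outside that event,
\begin{equation}
e_2(y)\ge\frac\eta2\binom N4\ge\frac{\eta N^4}{512}.
\end{equation}

\emph{Conclusion.} Choose $\eta=1/1920$, $\alpha=\eta/8192$ and $J=\lceil32/\alpha\rceil$. By the last bound and Eq.~\eqref{eq:tails}, each of the inequalities
\begin{equation}
e_2(y)\ge\frac{\eta N^4}{512},\qquad e_1(y)\le8N^2,\qquad\sum_{j>J}y_j\le\alpha N^2
\end{equation}
fails with probability at most $1/16$. Suppose that all three hold. Since $e_2(y)\le e_1(y)\sum_{j\ge2}y_j$, we have $\sum_{j\ge2}y_j\ge2\alpha N^2$. Hence $Jy_2\ge\sum_{2\le j\le J}y_j\ge\alpha N^2$, and we may take $\kappa=\sqrt{\alpha/J}$.
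\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gain}]
Weighting a product of independent variables by its value weights each factor separately. By Lemma~\ref{lem:beta}, under $\Prob_*$ the variable $|f|^2$ is therefore distributed as $2\prod_{j=1}^{N-1}2B_j^*$, with independent $B_j^*\sim\mathrm{Beta}(j+1,j)$. Let $\Psi$ be the digamma function. Then
\begin{align}
\E\ln(2B_j^*)&=\ln2+\Psi(j+1)-\Psi(2j+1)=\frac1{4j}+\mcO(j^{-2}),\\
\operatorname{Var}\ln(2B_j^*)&=\Psi'(j+1)-\Psi'(2j+1)=\frac1{2j}+\mcO(j^{-2}).
\end{align}
So $\ln|f|^2$ has mean $\frac14\ln N+\mcO(1)$ and variance $\frac12\ln N+\mcO(1)$.

By Chebyshev's inequality and Lemma~\ref{lem:edge}, with probability at least $1/2$ we have both that $t_2\ge\kappa N$ and that $\ln|f|^2$ lies within two standard deviations of its mean. This range of $|f|^2$ meets only $\mcO(\sqrt{\log N})$ intervals $[2^D,2^{D+1})$, all with $D=\frac14\log_2N+\mcO(\sqrt{\log N})$. For $N$ above an absolute constant $N_0$, all of them have $0\le D\le\log_2N$. One such $D$ must satisfy
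\begin{equation}
\Prob_*\bigl(t_2\ge\kappa N\ \text{and}\ 2^D\le|f|^2<2^{D+1}\bigr)\ge\frac{c'}{\sqrt{\ln N}}
\end{equation}
for an absolute constant $c'>0$.

Take $m=2^D$. On this event the leaf is active, $\sqrt m/|f|\ge1/\sqrt2$ and $t_1\ge t_2\ge\kappa N$. Since $\binom N{2k}\le N^{2k}$, the variable in Eq.~\eqref{eq:G} satisfies $G_k\ge\kappa^k/\sqrt2$ for $k=0,1,2$. It is nonnegative everywhere, so $g_k\ge c'\kappa^k/\sqrt{2\ln N}$.

For the finitely many $N$ with $4\le N\le N_0$, take $D=0$. The gains are positive, so decreasing $c$ covers these cases.
\end{proof}

\end{document}
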